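\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs,float}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{problem*}{Problem}

\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\newtheorem{openq}[defn]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{Knotted Spheres with a Connected Double Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
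We study knotted $n$-spheres in $\R^{n+2}$ whose projection to $\R^{n+1}$ is an immersion without triple points. Ogasa asked whether such a sphere is unknotted if its double point set has at most two components. The answer was known to be positive for $n\le 2$ and negative for $n\ge 5$. We settle the two remaining dimensions by a classification: for $n=3,4$, a knot has such a projection if and only if its group is infinite cyclic, and in that case one component is enough. For all $n\ge 3$, every simple knot has a projection with at most one component. For $n\ge 5$, some knots with infinite cyclic group have no projection without triple points. To restrict the knot group, we extend the double point tree of an immersed $2$-sphere to higher dimensions.\footnote{Mathematics Subject Classification 57K45; 57R42, 57R65.\newline Keywords: Double Points, Triple Points, Tree, Knot Projection, Simple Knot}
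\end{abstract}

\section{Introduction}

Knots are commonly studied through their projections, and a basic question is how simple the projection of a nontrivial knot can be. A nontrivial classical knot needs three crossings. For spheres of higher dimension, the crossings are replaced by manifolds of double points, and points of higher multiplicity appear as well. The knotted $2$-spheres that can be projected with double points only are the ribbon knots \cite{Yajima}.

We work in the smooth category. An \emph{$n$-knot} is an oriented submanifold $K\subseteq\R^{n+2}$ diffeomorphic to $\S^n$, and its \emph{group} is the fundamental group of its complement. Let $\pi:\R^{n+1}\times\R\to\R^{n+1}$ be the projection.

\begin{defn}
An $n$-knot $K$ is \emph{triple-point-free} if $\pi|_K$ is a self-transverse immersion without triple points. Its double points then form a closed $(n-1)$-manifold in $\R^{n+1}$, whose connected components we call \emph{double components}. We denote by $\mu(K)$ the least number of double components of a triple-point-free knot isotopic to $K$, and set $\mu(K)=\infty$ if there is none.
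\end{defn}

For $n=1$, this is the crossing number. Iterated spinning of the trefoil gives a nontrivial knot with $\mu\le 3$ in each dimension. In 1999, Ogasa asked whether three is always the threshold.

\begin{problem*}[{\cite[Problem~A]{Ogasa99}}]
Is every $n$-knot $K$ with $\mu(K)\le 2$ unknotted?
\end{problem*}

The answer is positive for $n=1,2$ (see \cite{Ogasa99}). Ogasa showed that it is negative in high dimensions.

\begin{theorem*}[\cite{Ogasa99}]
For every $n\ge 5$, there is a nontrivial $n$-knot with exactly two double components.
\end{theorem*}

In \cite{Ogasa01}, he constructed further knots in all dimensions $n\ge 3$ by projecting immersed Seifert hypersurfaces, but these have more than two double components. To our knowledge, the problem has remained open for $n=3,4$, and no nontrivial knot with a single double component was known in any dimension.

We take the double point tree from the work of Seidel \cite{Seidel} on immersed $2$-spheres. He encodes the double curves of an immersion without triple points in a tree, equipped with a pairing of the edges and a topological degree on the vertices, and describes how self-tangencies modify this tree. Trees with a pairing appear earlier in \cite{Lippner}. We use the same structure in all dimensions. The pairing restricts the knot group. The projections that we construct have a star as their tree, and the move that reduces such a star to a single pair of edges corresponds to one of Seidel's modifications, run backwards.

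We state the results in Section~\ref{sec_main} and discuss them in Sections~\ref{sec_table} and~\ref{sec_appl}. Section~\ref{sec_prelim} collects the known theorems that we use. The tree is introduced in Section~\ref{sec_tree} and simplified in Section~\ref{sec_mod}. Theorems~\ref{thm_simple} and~\ref{thm_five} are proved in Sections~\ref{sec_simple} and~\ref{sec_five}.

\subsection{Main Results}\label{sec_main}

\begin{theorem}\label{thm_class}
Let $n\in\{3,4\}$. For an $n$-knot $K$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item The group of $K$ is infinite cyclic.
\item $\mu(K)\le 1$.
\item $\mu(K)\le 2$.
\end{enumerate}
\end{theorem}

Let $n\ge 3$ and $k:=\lceil n/2\rceil$. An $n$-knot is \emph{simple} if its complement has the same homotopy groups as $\S^1$ in degrees less than $k$. For $n=3,4$, this just says that its group is $\Z$. Theorem~\ref{thm_class} is therefore a special case of the following.

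\begin{theorem}\label{thm_simple}
Let $K$ be an $n$-knot with $n\ge 3$.
\begin{enumerate}[label=\roman*)]
\item\label{it_suff} If $K$ is simple, then $\mu(K)\le 1$.
\item\label{it_nec} If $\mu(K)\le 2$, then the group of $K$ is infinite cyclic.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm_class} does not extend to any higher dimension.

\begin{theorem}\label{thm_five}
For every $n\ge 5$, there is an $n$-knot $K$ with infinite cyclic group and $\mu(K)=\infty$.
\end{theorem}

\subsection{Knots with at Most Two Double Components}\label{sec_table}

Table~\ref{tab} summarizes the situation. For $n=2$, the statement of Theorem~\ref{thm_class} is equivalent to the smooth unknotting conjecture for $2$-spheres, and our methods do not apply to it.

\begin{table}[H]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Dimension & Knots with $\mu\le 2$ & \\
\midrule
$n=1,2$ & only the unknot & see \cite{Ogasa99}\\
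$n=3,4$ & exactly the knots with group $\Z$ & Theorem~\ref{thm_class}\\
$n\ge 5$ & all simple knots; not all knots with group $\Z$ & Theorems~\ref{thm_simple} and~\ref{thm_five}\\
\bottomrule
\end{tabular}
\caption{The $n$-knots that can be projected with at most two double components.}\label{tab}
\end{table}

For $n\ge 5$, we do not obtain a full classification.

\begin{openq}
Let $K$ be an $n$-knot with $n\ge5$, infinite cyclic group and $\mu(K)<\infty$. Is $\mu(K)\le 1$?
\end{openq}

\subsection{Applications}\label{sec_appl}

The first consequence answers Ogasa's problem with the least possible number of components.

\begin{cor}\label{cor_A}
For every $n\ge 3$, there are infinitely many nontrivial $n$-knots with exactly one double component. Their projections are not projections of an unknot.
\end{cor}

For $n=3$, the double point set can be a single surface of genus three (Example~\ref{ex_Ka}).

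Problem~B of \cite{Ogasa99} asks whether an embedding of a closed connected $n$-manifold in $\R^{n+2}$ with at most one or two double components is unique, in particular if the manifold embeds in $\R^{n+1}$. Ogasa gave a counterexample for one manifold in each dimension $n\ge5$. In fact, every such hypersurface is a counterexample.

\begin{cor}\label{cor_B}
Let $n\ge 3$. Every closed connected $n$-manifold that embeds in $\R^{n+1}$ has infinitely many inequivalent triple-point-free embeddings in $\R^{n+2}$ with exactly one double component.
\end{cor}

\section{Preliminaries}\label{sec_prelim}

We call the last coordinate of $\R^{n+2}$ the \emph{height} and its direction \emph{vertical}. Let $K$ be triple-point-free with double components $M_1,\dots,M_m$. The preimage of $M_i$ in $K$ consists of an upper copy $M_i^+$ and a lower copy $M_i^-$. Two height functions over the same projection that give the same upper copies define isotopic knots, by linear interpolation. In particular, if $m=1$, then every knot with this projection is isotopic to $K$ or to its mirror image.

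As for $2$-knots \cite{CarterSaito}, van Kampen's theorem gives the \emph{Wirtinger presentation} of the group. There is one generator $x_s$ for each component $s$ of $K\setminus\bigcup_i M_i^-$. If $s,t$ are the components adjacent to $M_i^-$ and $o$ is the one containing $M_i^+$, then $M_i$ contributes a relation
\begin{equation}\label{eq_Wirt}
x_s=x_o^{\pm1}\,x_t\,x_o^{\mp1}.
\end{equation}

A \emph{Seifert hypersurface} of $K$ is a compact connected oriented $(n+1)$-manifold $V\subseteq\R^{n+2}$ with $\partial V=K$. We need the following results.

\begin{theorem}[Levine \cite{Levine65,Levine70}]\label{thm_Levine}
A simple $n$-knot with $n\ge4$ has a $(k-1)$-connected Seifert hypersurface, where $k=\lceil n/2\rceil$. Two simple $3$-knots with a common Seifert matrix are isotopic.
\end{theorem}

\begin{theorem}[Smale \cite{Smale62a,Smale62b}, Barden \cite{Barden}]\label{thm_handles}
A closed $(k-1)$-connected manifold of dimension $d\ge 5$, with $k\ge2$, has a handle decomposition with one $0$-handle, one $d$-handle, and all other indices between $k$ and $d-k$.
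\end{theorem}

\begin{theorem}[Rourke and Sanderson \cite{RS}]\label{thm_compress}
Let $C\subseteq\R^{n+1}\times\R$ be a compact submanifold of dimension at most $n$ with a nowhere tangent vector field. Then an isotopy of $C$ and the field makes the field point vertically upwards. The isotopy can be chosen $C^0$-small, and fixed near a closed set near which the field already does so.
\end{theorem}

Finally, we recall \emph{spinning}. Remove a trivial ball pair from an $n$-knot $K\subseteq\S^{n+2}$, multiply the remaining pair $(B^{n+2},B^n)$ by $D^2$, and take the boundary. This is an $(n+1)$-knot with the same group. Forgetting the factor $D^2$ retracts its exterior onto the exterior of $K$. If $K$ is triple-point-free, then the spun knot has a triple-point-free position with double components $M_i\times\S^1$ \cite[Section~3]{Ogasa01}.

\section{The Double Point Tree of a Triple-Point-Free Knot}\label{sec_tree}

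In this section, $K$ is a triple-point-free $n$-knot with $n\ge 2$. We transfer the construction of \cite[Section~3]{Seidel} to $\pi|_K$.

The components of $K\setminus\bigcup_i (M_i^+\cup M_i^-)$ are called \emph{faces}. Let $G_K$ be the graph with one vertex for each face and one edge for each $M_i^{\pm}$, joining the two adjacent faces. Every closed connected hypersurface separates $\S^n$, so $G_K$ is a tree. Its edges are paired by $M_i^+\leftrightarrow M_i^-$. The \emph{degree} $\delta$ of a face is the sum of the winding numbers of $\pi|_K$ on the two sides of its image. We call $G_K$, with the pairing and the degree, the \emph{double point tree} of $K$.

Not every paired tree occurs. For $n=2$, the following example is the one given in \cite[Section~4]{Seidel}, where it is excluded by the classification in \cite{Lippner}.

\begin{lem}\label{lem_path}
The tree $G_K$ is not a path whose edges are, in this order, $M_2^+,M_1^-,M_2^-,M_1^+$.
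\end{lem}

\begin{proof}
Suppose it is, and let $F_0,\dots,F_4$ be the faces in the same order. Let $N$ be the closure of $F_2\cup F_3$. Since $N$ does not contain $M_2^+$, the projection is injective on $N$ except that it identifies the boundary components $M_1^-$ and $M_1^+$. Hence $\Sigma:=\pi(N)$ is a closed connected hypersurface with a corner along $M_1$. It divides $\S^{n+1}$ into two parts, and each of $\pi(F_0)$, $\pi(F_1)$, $\pi(F_4)$ lies in one of them.

The sheet through $M_2^+$ crosses $\Sigma$, so $\pi(F_0)$ and $\pi(F_1)$ lie on opposite sides. Of the four half-sheets meeting along $M_1$, two adjacent ones belong to $\Sigma$. The other two belong to $\pi(F_1)$ and $\pi(F_4)$, which therefore lie on the same side.

We use homology with coefficients in $\Z/2$. The hypersurface $M_1$ does not separate $\Sigma$, so $[M_1]\neq0$ in $H_{n-1}(\Sigma)$. The face $F_2$ shows that $[M_1]=[M_2]$. Now $M_1$ bounds $\pi(F_4)$ on one side of $\Sigma$, and $M_2$ bounds $\pi(F_0)$ on the other. This contradicts the Mayer--Vietoris sequence, because $H_n(\S^{n+1})=0$.
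\end{proof}

\begin{prop}\label{prop_group}
If $K$ has at most two double components, then its group is $\Z$.
\end{prop}

\begin{proof}
The abelianization is $\Z$, so it suffices to show that the group is cyclic. If $o\in\{s,t\}$ in \eqref{eq_Wirt}, then this relation says $x_s=x_t$. This settles the cases $m\le1$.

For $m=2$, there are three generators $x_s,x_t,x_u$, where $M_1^-$ separates $s$ from $t$ and $M_2^-$ separates $t$ from $u$. If $M_1^+\subseteq s\cup t$, then $x_s=x_t$. The conjugating element in the second relation is then $x_t$ or $x_u$, so $x_t=x_u$. The case $M_2^+\subseteq t\cup u$ is symmetric. In the remaining case, $M_1^+\subseteq u$ and $M_2^+\subseteq s$, and $G_K$ is the path excluded by Lemma~\ref{lem_path}.
\end{proof}

We now describe the projections that we will be able to simplify.

\begin{defn}\label{def_layer}
A Seifert hypersurface $V$ of $K$ is \emph{two-layered} if $\pi|_V$ is an immersion, no point has three preimages in $V$, and $\pi|_K$ is self-transverse. In this case, we set
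\[
Y:=\R^{n+1}\setminus\pi(V),\qquad A:=\{x\in K \mid x \text{ is the only preimage of } \pi(x) \text{ in } V\}.
\]
\end{defn}

Let $V$ be two-layered. Up to an overall sign, the winding number of $\pi|_K$ is the number of preimages in $V$. So we may assume that $\delta$ takes only the values $1$ and $3$, and $A$ is the union of the faces with $\delta=1$. The four quadrants along a double component have winding numbers $0,1,2,1$. Consequently, each edge of $G_K$ joins a face of degree $1$ to a face of degree $3$. The closure $\overline Y$ is a manifold with boundary $\pi(\overline A)$ and with corners along the double components.

If $A$ is connected, then $G_K$ is a \emph{star}. Its centre is $A$, and it has $2m$ leaves of degree $3$.

\section{Reducing a Star to One Pair of Edges}\label{sec_mod}

Throughout this section, $n\ge 3$ and $V$ is a two-layered Seifert hypersurface of $K$ for which $A$ is connected. In \cite[Section~4]{Seidel}, a hyperbolic self-tangency may act on the tree by two $H_p$-splits, which replace a pair of edges by two parallel pairs. The move below corresponds to this modification in reverse. It is guided by a disc with two corners, known in surface-knot theory as a descendent disc (see \cite{AY}). We assemble such discs from simpler ones.

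\begin{defn}
A \emph{monogon} for $M_i$ is an embedded disc $\Delta\subseteq\overline Y$ with the following properties. It has one corner, which lies on $M_i$. Its interior lies in $Y$, and it meets $\partial\overline Y$ transversely. Its boundary is $\pi(c)$ for an arc $c\subseteq K$ from $M_i^+$ to $M_i^-$ whose interior lies in $A$.
\end{defn}

\begin{prop}\label{prop_merge}
If $M_1,\dots,M_m$ have pairwise disjoint monogons and $m\geq1$, then $K$ is isotopic to a triple-point-free knot with one double component. This component is a connected sum of $M_1,\dots,M_m$.
\end{prop}

\begin{proof}
Let $\Delta_i$ be the monogons and $c_i$ their boundary arcs. Replace $\Delta_1$ by disjoint parallel copies $\Delta_1^2,\dots,\Delta_1^m$ with boundary arcs $c_1^2,\dots,c_1^m$. For each $i\ge2$, join $c_1^i$ to $c_i$ by a path in $A$. As $A$ is connected and has dimension at least three, these paths can be chosen embedded, disjoint from each other, and disjoint from the arcs except at their ends.

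Thicken the $i$-th path to a strip in $A$ whose short sides lie on $c_1^i$ and $c_i$. Since the normal bundle of the path has rank at least two, we may give the strip a half twist if necessary. We choose it so that the band sum of $c_1^i$ and $c_i$ consists of an arc $a_i$ from $M_1^+$ to $M_i^+$ and an arc $b_i$ from $M_1^-$ to $M_i^-$. Take the union of $\Delta_1^i$, the projected strip and $\Delta_i$, and push its interior slightly into $Y$. We obtain pairwise disjoint discs $D_i$ with two corners and with boundary $\pi(a_i)\cup\pi(b_i)$.

The normal bundle of $D_i$ is trivial. Hence a neighbourhood of $D_i$ has coordinates $(x,y,z)\in\R\times\R\times\R^{n-1}$ in which $D_i=\{0\le y\le1-x^2,\ z=0\}$ and the projection of $K$ consists of the two sheets
\[
\{y=1-x^2\}\supseteq\pi(a_i),\qquad \{y=0\}\supseteq\pi(b_i).
\]
The first sheet is the upper one at both corners, and the only double points in the neighbourhood lie near the corners. After a vertical isotopy, the first sheet is therefore higher than the second in the whole neighbourhood.

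Now push the first sheet across $D_i$ and through the second. Because of the heights, this is an isotopy of $K$. It creates no triple points, since no third sheet is present. Its local model is the passage of
\[
y=\lambda-x^2+|z|^2,\qquad y=0
\]
from $\lambda>0$ to $\lambda<0$. The double point set $\{x^2-|z|^2=\lambda\}$ changes from two discs to a cylinder $\R\times\S^{n-2}$ with the same ends. Thus $M_1$ and $M_i$ are replaced by their connected sum. Doing this for all $i\ge2$ proves the claim.
\end{proof}

\begin{lem}\label{lem_monogons}
Suppose that $n\ge4$, that $Y$ is connected, and that $\pi_1(A)\to\pi_1(\overline Y)$ is surjective. Then the double components have pairwise disjoint monogons.
\end{lem}

\begin{proof}
Since $A$ is connected, there is an arc $c_i$ through $A$ from a point of $M_i^+$ to the point of $M_i^-$ with the same projection. By surjectivity, we can insert a loop of $A$ into $c_i$ so that the closed curve $\pi(c_i)$ becomes null-homotopic in $\overline Y$. By general position, the arcs are embedded and disjoint. Start each null-homotopy with a collar transverse to $\partial\overline Y$ and continue it inside $Y$. Since $\dim Y\ge5$, general position also makes these discs embedded and disjoint.
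\end{proof}

In dimension $n=3$, the last step fails, and we will construct the monogons by hand.

\section{Proof of Theorem~\ref{thm_simple}}\label{sec_simple}

Part~\ref{it_nec} is Proposition~\ref{prop_group}. For part~\ref{it_suff}, let $K$ be a simple $n$-knot. By Proposition~\ref{prop_merge}, it suffices to find an isotopic knot with a two-layered Seifert hypersurface for which $A$ is connected and disjoint monogons exist.

\subsection{The Case $n\ge4$}

Set
\[
k:=\lceil n/2\rceil\ge2,\qquad p:=n+1-k=\lfloor n/2\rfloor+1 .
\]
By Theorem~\ref{thm_Levine}, $K$ has a $(k-1)$-connected Seifert hypersurface $V$. We cap off $V$ with a ball and apply Theorem~\ref{thm_handles}. This shows that $V$ is obtained from a submanifold $V_0$ by attaching $p$-handles. Here $V_0$ is a regular neighbourhood of a set $S$, which is a point if $n$ is odd and a wedge of $k$-spheres if $n$ is even. Let $C$ be the union of the cores of the $p$-handles.

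Making the handles thinner changes $K$ by an isotopy, and we do so freely. When $V_0$ is made thinner, $C$ is prolonged through a collar of $\partial V_0$.

\medskip
\noindent\emph{Step 1: The projection of $V$ is an immersion.}
Choose a vector field transverse to $V$. Apply Theorem~\ref{thm_compress} to the cores of the handles in order of increasing index, each time relative to the handles already treated, and carry $V$ along. This is possible because $p\le n$. Afterwards, $V$ is transverse to the vertical direction along all cores. With thinner handles, $\pi|_V$ is an immersion.

\medskip
\noindent\emph{Step 2: General position.}
Small perturbations of $\pi|_V$ are realized by isotopies of $V$. We arrange the following.
\begin{enumerate}[label=(\alph*)]
\item\label{gp_a} $\pi$ embeds $V_0$.
\item\label{gp_b} The interior points of $C$ that project into $\pi(V_0)$ form finitely many $p$-balls. These project diffeomorphically onto disjoint cocores of $k$-handles of $\pi(V_0)$. There are none if $n$ is odd.
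\item\label{gp_c} $\pi|_C$ is self-transverse and has no triple points. In $\pi(\partial V_0)$, the image of $\partial C$ is transverse to the boundaries of the cocores in \ref{gp_b}.
\end{enumerate}
Indeed, $2\dim S<n+1$, so after a perturbation $\pi$ embeds $S$, and hence a neighbourhood $U$ of $S$ in $V$. Make the projection of the part of $C$ outside $U$ transverse to $\pi(S)$. It then misses $\pi(S)$ if $n$ is odd, and meets it in finitely many distinct points of the open $k$-cells if $n$ is even. Shrinking $V_0$ inside $U$ gives \ref{gp_a} and \ref{gp_b}. A further small perturbation gives \ref{gp_c}, because $3p<2(n+1)$.

It follows that $\pi$ has no triple points on $V_0\cup C$. The double points of $\pi|_C$ form a manifold of dimension $p-k\in\{0,1\}$.

\medskip
\noindent\emph{Step 3: The fundamental group of the complement.}
Let $Z:=\R^{n+1}\setminus\pi(V_0\cup C)$. Since $S$ has codimension at least three, the complement of $\pi(V_0)$ is simply connected. Since $C$ has codimension $k\geq2$, the set $Z$ is connected, and it is simply connected if $k\ge3$.

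Let $k=2$, that is, $n=4$. Then $\pi_1(Z)$ is finitely generated and normally generated by meridians of $\pi(C)$. So it is generated by finitely many meridians, each joined to the base point by an arc. We make it abelian by Casson's finger moves \cite{Casson}. For two of these generators, combine their arcs to an embedded arc in $Z$ joining two simple points of $\pi(C)$. Push one sheet of $\pi(C)$ along the arc and through the other. Raising that sheet first, and moving the thin handle with it, makes this an isotopy of $V$ during which $\pi|_V$ remains an immersion. Properties \ref{gp_a}--\ref{gp_c} are preserved.

To determine the effect on $\pi_1(Z)$, use coordinates $(x_1,x_2,x_3,y)\in\R^3\times\R^2$ near the arc. The two sheets are $\{z=0\}$ and $\{w=0\}$, where
\[
z:=(x_1,x_2),\qquad w:=(x_1+x_2^2+|y|^2-\lambda,\ x_3),
\]
and $\lambda$ passes from negative to positive values. For $\lambda<0$, the local complement has a free fundamental group on the two meridians. For $\lambda>0$, the map $(z,w)$ sends $\R^5$ onto a convex neighbourhood of $0\in\R^2\times\R^2$. Its fibres are circles, which shrink to points over the boundary. Hence the local complement has the fundamental group $\Z^2$ of $\{z\neq0,\,w\ne0\}$, generated by the same meridians. By van Kampen's theorem, the move divides $\pi_1(Z)$ by the commutator of the two generators. After finitely many moves, $\pi_1(Z)$ is abelian and generated by meridians.

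\medskip
\noindent\emph{Step 4: Thin handles.}
Keep $V_0$ fixed and give the $p$-handles a small radius $\eps$. Then no point has three preimages in $V$, and the inclusion $Y\subseteq Z$ is a homotopy equivalence.

Every double point of $\pi$ on $V_0\cup C$ involves an interior point of $C$. By transversality, there are local coordinates $(u,v)\in\R^k\times\R^p$ in which this sheet of $C$ is $\{u=0\}$ and the other sheet is invariant under translations in $u$. We choose the tubular neighbourhoods compatibly with these coordinates. The two sheets of $V$ then project to
\[
\{|u|\le\eps\}\qquad\text{and}\qquad\R^k\times N
\]
for a submanifold $N\subseteq\R^p$ of codimension zero. Their boundaries are transverse. Hence $V$ is two-layered.

In these coordinates, the part of $A$ on the second sheet is $\{|u|>\eps\}\times\partial N$, and the part on the first sheet is $\{|u|=\eps\}\times(\R^p\setminus N)$. So $A$ is the union of two pieces.
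\begin{itemize}
\item The first is $\partial V_0$ with thin neighbourhoods of the attaching spheres and of the boundaries of the cocores in \ref{gp_b} removed. These spheres have codimension $k\ge2$ in the connected manifold $\partial V_0$. Thus this piece is connected.
\item The second is an $\S^{k-1}$-bundle over a subset of $C$. This subset is obtained by removing the balls in \ref{gp_b} and a thin neighbourhood of the double points of $\pi|_C$, which have codimension $k\ge2$. Thus this piece is connected over each core.
\end{itemize}
Over each core, the second piece is attached to the first. Hence $A$ is connected.

If $k\ge3$, then $\pi_1(Y)$ is trivial. If $k=2$, then $\pi_1(Y)$ is abelian and generated by meridians, and each of them is freely homotopic to a fibre of the second piece. In both cases, $\pi_1(A)\to\pi_1(\overline Y)$ is surjective. Lemma~\ref{lem_monogons} provides the monogons, which finishes the case $n\ge4$.

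\subsection{The Case $n=3$}

\begin{lem}\label{lem_three}
Let $V$ be a $4$-manifold with boundary $\S^3$, obtained from a ball $B$ by attaching $2$-handles along a link $L$ with even framings. Let $\theta$ be an integer matrix such that $\theta+\theta^T$ is the linking matrix of the framed link. Then $V$ embeds in $\R^5$ as a two-layered Seifert hypersurface with Seifert matrix $\theta$, such that $A$ is connected and the double components have pairwise disjoint monogons.
\end{lem}

\begin{proof}
The immersion below is of the kind used in \cite[Lemma~2.1]{Ogasa01}. We choose it so that the monogons are visible.

Place $B$ in $\R^4$ with an outer collar $\S^3\times[0,1]$. In a diagram of $L$, mark a set of crossings whose change gives the unlink. Let $\gamma_1,\dots,\gamma_m$ be the short disjoint arcs joining the two strands at the marked crossings. Change all marked crossings simultaneously, so that each $\gamma_j$ shrinks to a point at time $\frac12$. The trace of this homotopy in the collar, capped off with disjoint discs outside the collar, is a collection of immersed discs bounded by $L$. It has one transverse double point for each marked crossing.

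We may add further marked crossings in two ways, and the changed link is still the unlink.
\begin{enumerate}[label=(\arabic*)]
\item\label{mv_curl} Add a curl to a component and mark its crossing. This adds a double point of either sign to the corresponding disc. It changes the framing induced by that disc by $\pm2$.
\item\label{mv_pair} Make a second Reidemeister move between two different components and mark both crossings. This adds two double points of opposite signs between the corresponding discs.
\end{enumerate}
The framings induced by the discs are even, so by \ref{mv_curl} we can make them equal to the given ones. Thin neighbourhoods of the discs then complete $B$ to an immersion of $V$ in $\R^4$.

Near a double point of the discs, the two handles are $\{|u|\le\eps\}$ and $\{|v|\le\eps\}$ in $\R^2\times\R^2$. At each such point, we choose which handle is the higher one. This lifts the immersion to a two-layered embedding in $\R^5$. The double components are the tori $\{|u|=|v|=\eps\}$. The set $A$ is the complement in $\partial V$ of $2m$ disjoint solid tori, which are tubular neighbourhoods of circles. Hence $A$ is connected.

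Between times $0$ and $\frac12$, the arc $\gamma_j$ sweeps out a triangle. One side lies on $\partial B$, the other two lie on the discs, and the interior misses the discs. The triangles are pairwise disjoint, and their intersections with $\overline Y$ are the required monogons.

It remains to adjust the Seifert matrix $\theta'$ of this embedding. The matrix $\theta'+\theta'^T$ is the intersection form of $V$, so $\theta'+\theta'^T=\theta+\theta^T$. It therefore suffices to achieve $\theta'_{ij}=\theta_{ij}$ for $i<j$. The entry $\theta'_{ij}$ is a linking number of two $2$-cycles, which counts with signs the crossings of their projections at which the first cycle is higher. A move \ref{mv_pair} between the $i$-th and $j$-th components, with the same handle higher at both new points, leaves $\theta'$ unchanged. Exchanging the heights at one of the two points then changes $\theta'_{ij}$ by $1$ or by $-1$, as we wish. No entries other than $\theta'_{ij}$ and $\theta'_{ji}$ change. Repeating this gives $\theta'=\theta$.
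\end{proof}

Now let $K$ be a simple $3$-knot with Seifert matrix $\theta$. The form $\theta+\theta^T$ is even and unimodular, and its signature is divisible by $16$ by Rokhlin's theorem. We may add hyperbolic summands to it by taking connected sums of the Seifert hypersurface with standard copies of $\S^2\times\S^2$. By the classification of indefinite forms, we can thus assume that $\theta+\theta^T$ is the intersection form of a connected sum of copies of $\S^2\times\S^2$ and of suitably oriented K3 surfaces. Such a manifold has a handle decomposition without $1$- and $3$-handles \cite[Section~8.3]{GS}.

Remove the $4$-handle, express $\theta$ in the basis given by the $2$-handles, and apply Lemma~\ref{lem_three}. We obtain a $3$-knot $K'$ with Seifert matrix $\theta$. Its Seifert hypersurface is simply connected and has a spine of codimension three in $\R^5$, so the complement of this hypersurface is simply connected too. Hence $K'$ has group $\Z$. By Theorem~\ref{thm_Levine}, $K'$ is isotopic to $K$. This completes the proof of Theorem~\ref{thm_simple}.\hfill$\square$

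\subsection{Examples}

\begin{ex}\label{ex_Ka}
Let $L$ be the Hopf link with zero framings, so that $V$ is a punctured $\S^2\times\S^2$. For an integer $a\ge2$, let
\[
\theta_a:=\begin{pmatrix}0&a\\1-a&0\end{pmatrix}.
\]
Lemma~\ref{lem_three} and Proposition~\ref{prop_merge} give a $3$-knot $K_a$ with one double component. The second rational homology of its infinite cyclic cover is presented over $\Q[t^{\pm1}]$ by $t\theta_a+\theta_a^T$. It has order
\[
(at+1-a)\bigl((1-a)t+a\bigr),
\]
so $K_a$ is nontrivial. For $a=2$, one crossing change of the Hopf link and one move \ref{mv_pair} suffice. The three resulting tori merge to a surface of genus three.
\end{ex}

\begin{proof}[Proof of Corollaries~\ref{cor_A} and~\ref{cor_B}]
Spin $K_a$ repeatedly to obtain an $n$-knot $K_a^n$ with one double component. Its exterior retracts onto that of $K_a$, so the module of Example~\ref{ex_Ka} is a direct summand of the corresponding module of $K_a^n$. In particular, $K_a^n$ is nontrivial. The torsion of a finitely generated $\Q[t^{\pm1}]$-module involves only finitely many irreducible polynomials, so infinitely many of the $K_a^n$ are distinct. Every knot with the same projection as $K_a^n$ is isotopic to it or to its mirror image, and is thus nontrivial.

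Let $\Sigma\subseteq\R^{n+1}$ be a closed connected hypersurface. Place it away from the projection of $K_a^n$ and join the two by a tube through the unbounded region. The connected sum is diffeomorphic to $\Sigma$ and has one double component. Its exterior retracts onto that of $K_a^n$, by mapping the part belonging to $\Sigma$ to a meridian. The same module argument gives infinitely many inequivalent embeddings.
\end{proof}

\section{Proof of Theorem~\ref{thm_five}}\label{sec_five}

The obstruction is a cup length estimate of Lusternik--Schnirelmann type.

\begin{lem}\label{lem_cup}
Let $K$ be a triple-point-free $n$-knot with $n\ge3$, and let $X:=\R^{n+2}\setminus K$. Then the product of any three cohomology classes of $X$ with local coefficients and of degrees between $1$ and $n-1$ vanishes.
\end{lem}

\begin{proof}
Let $X_j$ be the set of points of $X$ with exactly $j$ points of $K$ vertically below them. Then $X=X_0\cup X_1\cup X_2$. Pushing downwards shows that $X_0$ is contractible.

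Since $\pi|_K$ is an immersion and $K$ is compact, there is $\eta>0$ such that two points of $K$ on a vertical line have distance greater than $\eta$. Let $K^+\subseteq X$ be the translate of $K$ by $\eta$ in the upward direction. For $j\in\{1,2\}$ and $x\in X_j$, let $q(x)$ be the highest point of $K$ below $x$. The map $q$ is continuous on $X_j$. Indeed, if $x_l\to x$ in $X_j$, then the $j$ points below $x_l$ stay $\eta$ apart, so they converge to the $j$ points below $x$. Moving $x$ vertically to the point at distance $\eta$ above $q(x)$ never meets $K$. So the inclusion $X_j\subseteq X$ is homotopic to a map into $K^+\cong\S^n$.

Thus each of the three classes vanishes on each $X_j$. In sheaf cohomology, a class that vanishes on a subset of a metric space vanishes on an open neighbourhood of it. The three classes therefore vanish on three open sets that cover $X$, and their product is zero.
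\end{proof}

We use the following part of the classification of $6$-manifolds by Wall \cite{Wall} (see also \cite{Zhubr}). Let $H$ be a finitely generated free abelian group with a symmetric trilinear form $\tau:H^3\to\Z$ such that
\[
\tau(x,x,y)\equiv\tau(x,y,y)\pmod 2,\qquad 4\tau(x,x,x)\equiv0\pmod{24}.
\]
Then there is a closed simply connected spin $6$-manifold $W$ with torsion-free homology, $H^2(W)=H$, $H^3(W)=0$, $p_1(W)=0$, and cup product form $\tau$. Moreover, every automorphism of $(H,\tau)$ is induced by an orientation-preserving diffeomorphism of $W$.

\begin{proof}[Proof of Theorem~\ref{thm_five}]
We first treat $n=5$. The choice of monodromy follows the knots of Cappell and Shaneson \cite{CS}. Let $\alpha$ be a root of $t^3-t-1$ and $H:=\Z[\alpha]$. Both $\alpha$ and $\alpha-1$ are units, and $\alpha$ has norm $1$. With the three embeddings $\sigma_1,\sigma_2,\sigma_3:H\to\C$, define
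\[
\tau(x,y,z):=2\sum_{\{i,j,l\}=\{1,2,3\}}\sigma_i(x)\,\sigma_j(y)\,\sigma_l(z),
\]
where the sum runs over all six orderings. This form takes even integer values, and $\tau(x,x,x)$ is $12$ times the norm of $x$. It is invariant under multiplication by $\alpha$. So there are a manifold $W$ as above and a diffeomorphism $h$ that acts on $H^2(W)$ by $\alpha$. After an isotopy, $h$ fixes a ball pointwise. Let $V$ be the complement of the interior of this ball.

By duality, $h$ acts on $H^4(W)$ by the transpose of $\alpha^{-1}$. Hence $h^*-1$ is an isomorphism on the reduced integral cohomology of $V$. By the Wang sequence and van Kampen's theorem, the open book with page $V$ and monodromy $h$ is a homotopy $7$-sphere. Taking the connected sum with its inverse, away from the binding, turns it into $\S^7$ and does not change the complement of the binding up to homeomorphism. The binding is thus a $5$-knot $K$ whose exterior $E$ is homotopy equivalent to the mapping torus of $h|_V$. Its group is $\Z$, since $V$ is simply connected.

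The embeddings $\sigma_i$ identify $H^2(V;\C)$ with $\C^3$. The standard basis vectors $u_i$ are eigenvectors of $h^*$ with eigenvalues $\lambda_i:=\sigma_i(\alpha)$. We have $u_1u_2\neq0$ in $H^4(V;\C)$, because $\tau(u_1,u_2,u_3)=2$. Let $\C_\lambda$ be the rank one local system on $E$ with Wang sequence
\[
H^j(E;\C_\lambda)\longrightarrow H^j(V;\C)\xrightarrow{\ h^*-\lambda\ }H^j(V;\C)\xrightarrow{\ \partial\ }H^{j+1}(E;\C_\lambda).
\]
Then $u_i$ extends to a class $x_i\in H^2(E;\C_{\lambda_i})$. For a generator $\omega$ of $H^1(E;\Z)$, we have
\[
\omega\,x_1x_2=\pm\partial(u_1u_2)\in H^5(E;\C_{\lambda_1\lambda_2}).
\]
The class $u_1u_2$ is a nonzero eigenvector of the diagonalizable map $h^*$ with eigenvalue $\lambda_1\lambda_2$. So it is not in the image of $h^*-\lambda_1\lambda_2$, and $\omega\,x_1x_2\ne0$.

For $n>5$, spin $K$ repeatedly. The group remains $\Z$, and the exterior retracts onto $E$, so the three classes pull back to classes with nonzero product. Removing the point at infinity from $\S^{n+2}$ induces an injection in degree $5$. For every $n\ge5$, we therefore obtain classes of degrees $1,2,2$ on the complement in $\R^{n+2}$ whose product is nonzero. By Lemma~\ref{lem_cup}, no isotopic knot is triple-point-free.
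\end{proof}

\end{document}
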